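\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{fact}{Fact}
\newcommand{\ket}[1]{\mbox{$| #1 \rangle$}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\Box$\bigskip}

\begin{document}

\title{Spherical geometry of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all SLOCC classes in which a pure state is determined, up to local
unitary operations, by the spectra of its one-particle reduced density
matrices. The number of particles and the dimensions of their spaces are
arbitrary. For distinguishable particles these are the products of
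one-particle states, bipartite states and $W$ states. For bosons they are the
two-mode Fock states and the condensates of pairs. For fermions they are, up to
fully occupied orbitals, the powers of a two-particle state, the single
excitations of a Slater determinant, and one exceptional state of three
fermions in seven orbitals together with its particle-hole conjugate. In every
other class almost every state belongs to a two-parameter family of
inequivalent states with equal spectra. In geometric terms, we classify the
spherical orbits in the projective spaces of all tensor products, symmetric
powers and exterior powers. As an application we find all states for which
entanglement concentration by local Schur transforms is universal.
\end{abstract}

\section{Introduction}

The entanglement of a pure state of two particles can be read off from either
particle alone. By the Schmidt decomposition, the spectrum of one reduced
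density matrix fixes the state up to local unitary operations. Much of the
theory of bipartite entanglement rests on this fact, and it is natural to ask
how much of it survives for more particles.

Sawicki, Huckleberry and Ku\'s \cite{shk} put the question in a geometric
setting. They identified the reduced density matrices with the momentum map of
the group of local unitaries and interpreted the Schmidt decomposition through
the fibers of this map. They proposed the degeneracy of the symplectic form on
an orbit as a measure of entanglement, and named local unitary equivalence as
the next application (see \cite{sk}). Once one knows all the spectra, however,
continuous parameters usually remain. Additional information is needed, and the
most natural kind is the type of entanglement, i.e.\ the class of the state
under stochastic local operations and classical communication (SLOCC)
\cite{dvc}. This leads to two questions.
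\begin{enumerate}
\item In which SLOCC classes do the one-particle spectra determine a state up
to local unitaries?
\item What prevents it in the remaining classes?
\end{enumerate}

By a theorem of Brion \cite{brion87}, the first question asks which classes are
spherical varieties. Huckleberry, Ku\'s and Sawicki \cite{hks} used this for
two particles. Sawicki, Walter and Ku\'s \cite{swk} settled the case of three
qubits and proved that the $W$ class of any number of qubits is spherical (see
also \cite{yu}). Sawicki and Tsanov \cite{st} related the sphericity of the
whole space of states to secant varieties. Botero and Mej\'{\i}a \cite{bm}
showed that the universal concentration protocol of Matsumoto and Hayashi
\cite{mh} extends from bipartite states to the $W$ class. These works do not
say whether there are other such classes.

On the mathematical side, spherical nilpotent orbits of symmetric spaces are
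classified in \cite{king}, which covers some small systems, and representations
with a spherical null cone in \cite{chen}. The theory of Luna \cite{luna}
translates the search for spherical orbits in a given irreducible
representation into a combinatorial problem \cite[Section 2.4.3]{bl}. We do not
know of an earlier solution of that problem for the three infinite series
describing particles, and we do not use this theory.

We answer both questions for distinguishable particles
(Theorem~\ref{theo:dist}), bosons (Theorem~\ref{theo:bos}) and fermions
(Theorem~\ref{theo:ferm}). That the states on our lists are spherical is either
known or easy to check. The main point is that the lists are complete. To prove
it we expand a state in excitations of a nonentangled one, as in the coupled
cluster method. In these coordinates the hyperdeterminant takes a very simple
form, as observed by Sturmfels and Zwiernik for three qubits \cite{sz} and by
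L\'evay, Nagy, Pipek and S\'arosi for three fermions \cite{lnps}. We show that
its vanishing on all three-particle subsystems reduces the problem to linear
algebra for the double excitations.

The next two sections fix the notation and collect the tools from the theory of
spherical varieties. Section~\ref{sec:normal} contains the reduction just
described, and Sections~\ref{sec:dist} and~\ref{sec:ind} the classification.
The linear algebra needed for fermions is in the Appendix.

\section{Entanglement classes and local spectra}

We consider $k$ particles with finite-dimensional one-particle Hilbert spaces.
The space $\cH$ of the system, the group $K$ of local unitaries and its
complexification $G$ are as follows.
\begin{enumerate}
\item For distinguishable particles,
\[
\cH=E_1\otimes\cdots\otimes E_k,\quad K=\prod_i U(E_i),\quad G=\prod_i GL(E_i).
\]
\item For bosons,
\[
\cH=\mathrm{Sym}^kE,\quad K=U(E),\quad G=GL(E).
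\]
\item For fermions,
\[
\cH=\Lambda^kE,\quad K=U(E),\quad G=GL(E).
\]
\end{enumerate}
A state is a point $[\psi]\in\PP(\cH)$. Its \textit{class} is the orbit
$\cC=G.[\psi]$, and we write $X$ for the closure of $\cC$. The momentum map
$\mu$ assigns to a state its one-particle reduced density matrices. Two states
have the same local spectra exactly when their images under $\mu$ lie on one
coadjoint orbit.

\begin{defi}
A class is \emph{determined by spectra} if any two of its states with the same
local spectra lie on one $K$-orbit.
\end{defi}

The failure of this property can be expressed through the degeneracy
$D(x)=\dim K.x-\dim K.\mu(x)$ of \cite{shk}. The class $\cC$ is a K\"ahler
manifold. At a generic $x\in\cC$ the fiber of $\mu|_\cC$ has codimension
$\dim K.x$, so the states of $\cC$ with the same spectra as $x$ form, near $x$,
a manifold of codimension $D(x)$. The number of invariants of $x$ which the
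spectra do not detect is therefore
\begin{equation}\label{hidden}
h(\cC)=\dim_{\mathbb R}\cC-\dim K.x-D(x).
\end{equation}

\section{A short review of spherical varieties}

An irreducible $G$-variety is \textit{spherical} if a Borel subgroup $B$ of $G$
has a dense orbit in it. We call $\psi$ spherical if $X$ is spherical.
Equivalently, the stabilizer of $[\psi]$ has a dense orbit in the flag variety
$G/B$. Let $R=\bigoplus_m R_m$ be the homogeneous coordinate ring of $X$. We
use the following results.
\begin{itemize}
\item[(S1)] $X$ is spherical if and only if every $R_m$ is a multiplicity-free
representation of $G$ \cite{vk}.
\item[(S2)] A spherical variety contains finitely many $B$-orbits
\cite{brion86,vinberg}. In particular all its $G$-orbits are spherical.
\item[(S3)] If $X$ is spherical, the local spectra separate the $K$-orbits in
$X$ (\cite{brion87}, see also \cite{swk}).
\item[(S4)] The spectra of the states in $X$ form a rational convex polytope
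$\Delta$. Its rational points are the $\lambda/m$ with $V_\lambda^*\subset
R_m$, where $V_\lambda$ has highest weight $\lambda$. The set of $K$-orbits
over a rational point $p$ is homeomorphic to the projective variety whose
coordinate ring is spanned by the highest weight vectors of those
$V_\lambda^*\subset R_m$ with $\lambda=mp$ \cite{ness,kirwan,brion87}.
\end{itemize}

\begin{fact}\label{fact:spectra}
A class $\cC$ is determined by spectra if and only if it is spherical. If it is
not, then $h(\cC)\ge2$.
\end{fact}
\begin{pf}
One direction is (S3). Suppose that $X$ is not spherical. By (S1) some
$V_{\lambda_0}^*$ occurs twice in $R$. Let $p$ be a rational point of the
relative interior of $\Delta$. A suitable multiple of $p$ equals
$\lambda_0+\lambda'$ with $V_{\lambda'}^*\subset R$. Since $R$ is a domain,
this weight also occurs twice. By (S4), the fiber of $X/K\to\Delta$ over $p$
has real dimension at least two.

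Such $p$ are dense and the map is semialgebraic, so $\dim X/K\ge\dim\Delta+2$.
The principal $K$-orbits in $\cC$ form a connected manifold which is dense in
$X/K$ and thus has the same dimension. The fiber through a generic point of
this manifold has dimension at least two.
\end{pf}

We need one way to build spherical states and one way to pass to smaller
systems. For a reductive subgroup $L\subset G$ we denote a Borel subgroup by
$B_L$.

\begin{fact}\label{fact:induction}
Let $P\subset G$ be a parabolic subgroup with Levi factor $L$, and let
$Y\subset\PP(\cH)$ be a $P$-stable subvariety with a dense $B_L$-orbit. Then
all states in $Y$ are spherical.
\end{fact}
\begin{pf}
Let $U$ be the unipotent radical of the opposite parabolic subgroup. Then $U.Y$
is dense in $G.Y$, so the Borel subgroup $UB_L$ has a dense orbit in $G.Y$. Now
use (S2).
\end{pf}

\begin{ex}\label{ex:two}
All states of one or two particles are spherical, since triangular matrices
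bring a generic rectangular, symmetric or antisymmetric matrix to a fixed form
\cite{hks}. By Fact~\ref{fact:induction}, a state stays spherical when the
one-particle spaces are enlarged. A fermionic state $\chi$ also stays spherical
when it is replaced by $e_1\wedge\cdots\wedge e_c\wedge\chi$ with new orbitals
$e_i$, which we call a \emph{core}.
\end{ex}

A \textit{minor} of a state is obtained by discarding one-particle levels. For
distinguishable particles and bosons it is a nonzero image of $\psi$ under
projections of the one-particle spaces onto subspaces. A particle whose space
becomes one-dimensional may be omitted. For fermions we choose a decomposition
$E=E_+\oplus E_0\oplus E_-$ and take the component of $\psi$ in which $E_+$ is
full and $E_-$ is empty. If it is nonzero, it is a minor, which we regard as a
state in the exterior algebra of $E_0$.

\begin{fact}\label{fact:minor}
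Every minor of a spherical state is spherical.
\end{fact}
\begin{pf}
Let $\gamma(t)\in G$ act as the identity on the retained subspaces, as $t^{-1}$
on the empty ones, and as $t$ on $E_+$. The minor is the limit $x$ of
$\gamma(t)[\psi]$ as $t\to\infty$, so it lies in $X$. The centralizer $L$ of
$\gamma$ acts on $x$ through the group of the smaller system, and $\gamma$
fixes $L.x$ pointwise.

Choose $B$ containing $\gamma$, so that $B_L=B\cap L$. In any $B$-orbit the
fixed points of $\gamma$ form a smooth variety. Its tangent space at $y$ is
$(\mathfrak b.y)^\gamma=\mathfrak b_L.y$, so it is a finite union of
$B_L$-orbits. By (S2), $B_L$ has finitely many orbits in $L.x$.
\end{pf}

\section{Normal forms of states}\label{sec:normal}

In this section the particles are either distinguishable or fermions.

\subsection{Excitations}

Fix a nonentangled reference state $\Phi$. For fermions write $E=O\oplus F$,
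where $\dim O=k$ and $\Phi$ spans $\Lambda^kO$. For distinguishable particles
write $E_i=\C e_i\oplus F_i$ and $\Phi=e_1\otimes\cdots\otimes e_k$. From now
on $L\subset G$ is the subgroup preserving these decompositions.

An \textit{excitation} is an element of $\mathrm{Hom}(O,F)$, respectively of
$\bigoplus_i\mathrm{Hom}(\C e_i,F_i)$. A \textit{de-excitation} is a map in the
opposite direction. Each kind forms a commutative subalgebra of the Lie algebra
of $G$. As operators on $\cH$, the excitations generate a commutative graded
algebra, which we identify with $\cH$ by $a\mapsto a\Phi$. Thus
$\psi=\psi_0+\psi_1+\psi_2+\cdots$, where $\psi_m$ contains $m$ excitations.

If $\psi_0\ne0$, put $a_m=\psi_m/\psi_0$. The \textit{normal form} of $\psi$ is
the state
\begin{equation}\label{normal}
\psi_0^{-1}e^{-a_1}\psi=\Phi+T_2+T_3+\cdots
\end{equation}
of the same class. It has no single excitations, and
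\begin{equation}\label{T23}
T_2=a_2-\tfrac12a_1^2,\qquad T_3=a_3-a_1a_2+\tfrac13a_1^3.
\end{equation}
The normal form depends continuously on $\psi$, is $L$-equivariant, and does
not change when $\psi$ is multiplied by the exponential of an excitation. These
exponentials generate, together with $B_L$, a Borel subgroup of $G$. For a
spherical state (S2) therefore shows that $B_L$ has finitely many orbits of
normal forms in $X$, and hence finitely many orbits in $L.T_2$. We obtain

\begin{fact}\label{fact:levi}
If a spherical normal form has $T_2\neq0$, the stabilizer of $[T_2]$ in $L$ has
a dense orbit in $L/B_L$.
\end{fact}

We regard $T_m$ as a multilinear form, whose value on de-excitations
$s_1,\dots,s_m$ is the coefficient of $\Phi$ in $s_1\cdots s_mT_m$. For
distinguishable particles $T_2$ and $T_3$ are then collections of bilinear
forms $T_{ij}$ and trilinear forms $T_{ijl}$ on the spaces $F_i^*$, with
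distinct indices. For fermions we take $s_i=o_i\otimes\varphi_i$ with $o_i\in
O$ and $\varphi_i\in F^*$, and $T_m$ becomes a bilinear form on
$\Lambda^mO\times\Lambda^mF^*$. Restricting all these forms to subspaces of $O$
and $F^*$, or of the $F_i^*$, gives a minor in normal form.

\begin{ex}\label{ex:single}
For an excitation $Z$ the normal form of $\Phi+Z\Phi$ has
\begin{equation}\label{single}
T_2=-\tfrac12Z^2,\qquad T_3=\tfrac13Z^3.
\end{equation}
The vectors with at most one excitation form a subspace stable under the
stabilizer of $[\Phi]$, and $B_L$ has a dense orbit on the excitations. By
Fact~\ref{fact:induction} all these states are spherical. If $Z\ne0$, the
exponential of a suitable de-excitation takes $\Phi+Z\Phi$ to $Z\Phi$.
\end{ex}

\subsection{Three particle case}

For three qubits, with excitations $x,y,z$, a normal form reads
\begin{equation}\label{three}
(1+\alpha\,yz+\beta\,xz+\gamma\,xy+\tau\,xyz)\Phi .
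\end{equation}
Its hyperdeterminant is $\tau^2+4\alpha\beta\gamma$, and this is nonzero
exactly on the class of the GHZ state $\ket{000}+\ket{111}$ \cite{dvc,sz}. That
class is not spherical: it has dimension seven, while $B$ acts through a group
of dimension six.

For three fermions in six orbitals $T_2$ is a $3\times3$ matrix and $T_3$ is a
number. We can diagonalize $T_2$ by an element of $L$, which multiplies $T_3^2$
and $\det T_2$ by the same factor. The state then takes the form (\ref{three}),
with $x,y,z$ acting on three disjoint pairs of orbitals. If $T_3^2+4\det
T_2\ne0$, it is thus equivalent to
\[
e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6 .
\]
This state is not spherical either. The covectors whose contraction with it is
decomposable form two three-dimensional spaces, so the two summands are unique.
The identity component of the stabilizer multiplies both by the same factor.
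Their ratio is then a nonconstant invariant function on the Grassmannian of
three-dimensional subspaces of $E^*$.

Fact~\ref{fact:minor} now gives a condition for any number of particles.

\begin{fact}\label{fact:cayley}
Let $\psi$ be spherical. For distinguishable particles every normal form in $X$
satisfies
\begin{equation}\label{cayleyD}
T_{ijl}^2+4\,T_{ij}T_{il}T_{jl}=0
\end{equation}
on $F_i^*\times F_j^*\times F_l^*$. For fermions it satisfies
\begin{equation}\label{cayleyF}
T_3(O',F')^2+4\det\big(T_2|_{\Lambda^2O'\times\Lambda^2F'}\big)=0
\end{equation}
for all three-dimensional $O'\subset O$ and $F'\subset F^*$, both terms being
computed from the same bases of $O'$ and $F'$.
\end{fact}

\subsection{General case}

These identities involve only $T_2$ and $T_3$. But they hold for all normal
forms in a class, and for this reason they control the higher excitations too.

\begin{fact}\label{fact:rigid}
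Let $\psi$ and $\psi'$ be normal forms with the same $T_2$ and $T_3$. Assume
one of the following.
\begin{enumerate}
\item[(a)] The term $T_3$ vanishes for all normal forms in both classes.
\item[(b)] All normal forms in both classes satisfy the identities of
Fact~\ref{fact:cayley}, and $T_3\ne0$. For distinguishable particles we require
$T_{ijl}\ne0$ for every triple.
\end{enumerate}
Then $\psi=\psi'$.
\end{fact}
\begin{pf}
Suppose that $m\ge4$ is the lowest degree with $\delta=\psi_m-\psi'_m\ne0$.
Take a de-excitation $s$, and let $T_j(t)$ and $T'_j(t)$ be the terms of the
normal forms of $e^{ts}\psi$ and $e^{ts}\psi'$ for small $t$. For $j\le m$ the
components of degree $j$ of $e^{ts}\psi$ and $e^{ts}\psi'$ differ by
\[
\frac{t^{m-j}}{(m-j)!}\,s^{m-j}\delta+O(t^{m-j+1}).
\]
By (\ref{T23}),
\[
T_2(t)-T'_2(t)=O(t^{m-2}),\qquad
T_3(t)-T'_3(t)=\frac{t^{m-3}}{(m-3)!}\,s^{m-3}\delta+O(t^{m-2}).
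\]
In case (a) this gives $s^{m-3}\delta=0$. In case (b) the identities give
$T_3(t)^2-T'_3(t)^2=O(t^{m-2})$, where the forms are multiplied as polynomial
functions of their arguments. The coefficient of $t^{m-3}$ shows that the
product of the polynomials $T_3$ and $s^{m-3}\delta$ vanishes (for
distinguishable particles, on each triple). Again $s^{m-3}\delta=0$.

So $s^m\delta=0$ for all $s$. The de-excitations commute, and polarization
shows that the multilinear form $\delta$ is zero, a contradiction.
\end{pf}

\section{Distinguishable particles}\label{sec:dist}

Every state is a tensor product of states of disjoint groups of particles which
do not factor further. Its class is the product of their classes, so it is
spherical if and only if all the factors are. In view of Example~\ref{ex:two},
let $\psi$ be a spherical state of $k\ge3$ particles which does not factor.

We first choose a good normal form. Put $s=\sum_ie_i\otimes\varphi_i$ with
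$\varphi_i\in F_i^*$, and let
\begin{equation}\label{poly}
p(\varphi_1,\dots,\varphi_k)=(e^s\psi)_0 .
\end{equation}
This is the multilinear form $\psi$ written in an affine chart. Since $\psi$
does not factor, $p$ is irreducible and depends on every $\varphi_i$. By
(\ref{T23}), the normal form of $e^s\psi$ has $T_{ij}=\partial_i\partial_j\log
p$, where $\partial_i$ denotes derivatives in $\varphi_i$. If this vanished
identically, we would have $p\,\partial_i\partial_jp=\partial_ip\,\partial_jp$.
That is impossible, because the prime $p$ divides none of its nonzero
derivatives. Taking a generic $s$, we may assume that $\psi$ is a normal form
with all $T_{ij}\ne0$.

By (\ref{cayleyD}) the polynomial $T_{ij}T_{il}T_{jl}$ is a nonzero square. A
bilinear form $T_{ij}$ of rank two or more would be an irreducible factor
occurring only once. So every $T_{ij}$ is a product of two linear forms, and
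the factors of $T_{ij}$ and $T_{il}$ depending on $\varphi_i$ are proportional.
Hence there are vectors $f_i\in F_i$ and nonzero numbers $c_{ij}$, $c_{ijl}$
such that
\begin{equation}\label{cs}
T_{ij}=c_{ij}f_if_j,\qquad T_{ijl}=c_{ijl}f_if_jf_l,\qquad
c_{ijl}^2=-4c_{ij}c_{il}c_{jl}.
\end{equation}

We claim that $c_{ijl}/c_{jl}$ depends only on $i$. For $k=3$ there is nothing
to prove. Otherwise take four particles $i,j,l,m$, and the four-qubit minor in
which each of them retains its vectors $e$ and $f$. Let $q$ be the polynomial
(\ref{poly}) of this minor, and put $u_{ij}=\partial_i\partial_j\log q$. Under
M\"obius transformations of the four variables, $q$ is multiplied by a product
of functions of one variable. So $u_{ij}$ is multiplied by the derivatives of
the $i$-th and $j$-th transformations, and the rational function
\[
\frac{u_{ij}\,u_{lm}}{u_{il}\,u_{jm}}
\]
on $(\PP^1)^4$ is invariant under the stabilizer of the minor. By
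Fact~\ref{fact:minor} it is constant.

We take its logarithmic derivative in the $i$-th variable at the origin. As $q$
is affine in that variable, $\partial_iu_{ij}=-2u_{ij}\,\partial_i\log q$,
which vanishes at the origin for a normal form. The same holds for $u_{il}$.
What remains is
\[
\frac{c_{ilm}}{c_{lm}}=\frac{c_{ijm}}{c_{jm}} .
\]
Any two pairs of indices different from $i$ are connected by such exchanges,
which proves the claim.

Write $c_{ijl}=-2y_ic_{jl}$. Then $c_{ijl}^2=4y_iy_jc_{jl}c_{il}$, and
(\ref{cs}) gives
\[
c_{ij}=-y_iy_j,\qquad c_{ijl}=2y_iy_jy_l .
\]
These are the terms (\ref{single}) for the excitation $Z$ with $Ze_i=y_if_i$.
By Fact~\ref{fact:rigid}(b), $\psi$ is the normal form of $\Phi+Z\Phi$. All
$y_i$ are nonzero, so $\psi$ is in the class of
\[
W_k=\ket{10\cdots0}+\ket{01\cdots0}+\cdots+\ket{00\cdots1}.
\]
Conversely, $W_k$ is spherical by \cite{swk} or by Example~\ref{ex:single}.
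With Fact~\ref{fact:spectra} we have proved

\begin{theo}\label{theo:dist}
For any number of distinguishable particles and any local dimensions, a class
is determined by spectra if and only if it contains a tensor product, over
disjoint groups of particles, of one-particle states, two-particle states and
states $W_r$ with $r\ge3$.
\end{theo}

This has an operational consequence. By Schur-Weyl duality,
\[
\psi^{\otimes m}=\sum_\lambda\psi_\lambda,\qquad
\psi_\lambda\in V_\lambda\otimes[\lambda],
\]
where $\lambda$ is a $k$-tuple of partitions of $m$ and $[\lambda]$ is the
corresponding representation of $S_m^{\,k}$. In the protocol of \cite{mh,bm}
the parties measure $\lambda$ and discard $V_\lambda$. The protocol is
\textit{universal} on a class if for every $m$ and every outcome it leaves a
pure state which is the same for all inputs from the class.

Since $G$ acts only on $V_\lambda$, universality means that every
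$\psi_\lambda$ has Schmidt rank at most one between $V_\lambda$ and
$[\lambda]$. This rank is the multiplicity of $V_\lambda$ in the representation
generated by $\psi^{\otimes m}$, which is $R_m^*$. Thus (S1) gives the converse
of the results of \cite{mh,bm}.

\begin{cor}
Entanglement concentration by local Schur transforms is universal exactly on
the classes of Theorem~\ref{theo:dist}.
\end{cor}

\section{Indistinguishable particles}\label{sec:ind}

\subsection{Bosons}

A state of $k$ bosons is a form of degree $k$ on $E^*$, and we may assume
$\dim E\ge2$. Let $d$ be the degree of the product of its distinct irreducible
factors. The restriction to a generic two-dimensional subspace is a binary form
with exactly $d$ distinct roots. If $d\ge3$, this minor has a finite stabilizer
in $PGL(2)$ and is not spherical. So a spherical state has $d\le2$, and it
equals $e_1^ae_2^b$ or a power of a quadratic form.

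Conversely, the class of a power of a quadratic form $q$ is an equivariant
image of the class of $q$. The stabilizer of the binary form $[e_1^ae_2^b]$
contains a torus with a dense orbit in $\PP^1$. By Example~\ref{ex:two} both
kinds are spherical.

\begin{theo}\label{theo:bos}
A class of $k$ bosons is determined by spectra if and only if it contains a
Fock state $e_1^ae_2^b$ with $a,b\ge0$ and $a+b=k$, or a condensate of pairs
$q^{k/2}$ with $k$ even and $q\in\mathrm{Sym}^2E$.
\end{theo}

\subsection{Spherical states of fermions}

We first describe the states which will appear in the answer.

A \textit{pair state} is a nonzero vector $e_1\wedge\cdots\wedge
e_c\wedge\omega^j$ with $\omega\in\Lambda^2E$ and $c+2j=k$. The class of
$\omega^j$ is an equivariant image of that of $\omega$, so pair states are
spherical by Example~\ref{ex:two}.

\begin{fact}\label{fact:pair}
Every normal form of a pair state has $T_3=0$. For all $a\in\Lambda^2O^*$ and
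$b\in\Lambda^2F$ there is a pair state in normal form with $T_2=a\otimes b$.
\end{fact}
\begin{pf}
Take a pair state with $\psi_0\ne0$. The $e_i$ have independent projections to
$O$, so after applying the exponential of an excitation they lie in $O$. Choose
a complement $O_1$ to their span in $O$. We may drop the terms of $\omega$
which contain some $e_i$. The part $\omega_O$ of $\omega$ in $\Lambda^2O_1$ is
nondegenerate, since $\psi_0\neq0$. Completing the square with an excitation
which vanishes on the $e_i$, we get $\omega=\omega_O+\omega_F$ with
$\omega_F\in\Lambda^2F$. The state now has only components of even degree. It
is therefore a multiple of the normal form, and $T_3=0$.

Its term $T_2$ is a nonzero multiple of $\omega_O^{-1}\otimes\omega_F$. To
obtain a given $a\otimes b\ne0$, let the $e_i$ span the kernel of $a$, let
$\omega_O$ be inverse to $a$ on $O_1$, and let $\omega_F$ be a suitable
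multiple of $b$. If $a\otimes b=0$, take $\Phi$.
\end{pf}

The single excitations of Example~\ref{ex:single} are, apart from a core,
\begin{equation}\label{WF}
W^F_r=\sum_{i=1}^r o_1\wedge\cdots\wedge o_{i-1}\wedge f_i\wedge
o_{i+1}\wedge\cdots\wedge o_r ,
\end{equation}
where $r$ is the rank of $Z$ and the $o_i,f_i$ are linearly independent. For
$r\le2$ they are pair states.

Finally, let $e_0,a_1,a_2,a_3,b_1,b_2,b_3$ be a basis of $\C^7$, and put
$\sigma=\sum_ia_i\wedge b_i$. Consider
\begin{equation}\label{theta}
\Theta=e_0\wedge\sigma+a_1\wedge a_2\wedge a_3,\qquad
\Theta^*=\tfrac12\,\sigma\wedge\sigma+e_0\wedge b_1\wedge b_2\wedge b_3 .
\end{equation}
Their classes correspond under the particle-hole duality
$\Lambda^kE\simeq\Lambda^{\dim E-k}E^*$. This duality preserves sphericity. It
exchanges $O$ with $F^*$, and core orbitals with empty ones.

\begin{fact}\label{fact:theta}
The state $\Theta$ is spherical. It is neither a pair state nor a single
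excitation.
\end{fact}
\begin{pf}
Let $A$ and $A'$ be the spans of the $a_i$ and of the $b_i$. The subspace
\[
(e_0\wedge A\wedge A')\oplus(e_0\wedge\Lambda^2A)\oplus\Lambda^3A
\]
contains $\Theta$ and is stable under the parabolic subgroup preserving $\C
e_0\subset\C e_0\oplus A$. Take upper triangular matrices on $A$ and lower
triangular ones on $A'$. The resulting Borel subgroup of the Levi factor has a
dense orbit through $e_0\wedge\sigma$ in the first summand. The stabilizer of
this vector contains the torus
\[
e_0\mapsto t_0e_0,\qquad a_i\mapsto t_ia_i,\qquad b_i\mapsto(t_0t_i)^{-1}b_i .
\]
It acts on the remaining four coordinates by the independent characters
$t_0t_1t_2$, $t_0t_1t_3$, $t_0t_2t_3$, $t_1t_2t_3$. So the Borel subgroup has a
dense orbit in the whole subspace, and Fact~\ref{fact:induction} applies.

A pair state of three fermions is divisible by a vector, whereas
$v\wedge\Theta=0$ implies $v=0$. A single excitation of three fermions involves
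at most six orbitals, whereas no nonzero covector annihilates $\Theta$.
\end{pf}

\subsection{Classification for fermions}

Let $\psi$ be a spherical state of fermions. There are two cases.

\medskip
\noindent\textit{Case 1. All normal forms in $X$ have $T_3=0$.} Take $\psi$ in
normal form. We show that $T_2$ has rank at most one. This is clear if $O$ or
$F$ has dimension at most two. Otherwise suppose that the rank is at least two.
By Fact~\ref{fact:two} of the Appendix, used once for $O$ and once for $F^*$,
some minor of three fermions in six orbitals has $T_2$ of rank at least two. We
can bring this minor, which lies in $X$, to the form
\[
\chi=(1+xy+xz+\alpha\,yz)\Phi .
\]
If $s$ is the de-excitation reversing $x$, then $e^{ts}\chi=\chi+t(y+z)\Phi$.
By (\ref{T23}) its normal form has $T_3=-2t\,xyz\ne0$, a contradiction.

Thus $T_2=a\otimes b$. By Facts~\ref{fact:pair} and~\ref{fact:rigid}(a), $\psi$
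is a pair state.

\medskip
\noindent\textit{Case 2. Some normal form in $X$ has $T_3\ne0$.} The class is
dense in $X$, so we may assume that $\psi$ itself is such a normal form. By
(\ref{cayleyF}), the $3\times3$ determinants of $T_2$ are the square of a
nonzero form. Facts~\ref{fact:minor} and~\ref{fact:levi} give a second
condition. The restriction of $T_2$ to generic four-dimensional subspaces of
$O$ and $F^*$, if there are any, spans a line whose stabilizer in $SL(4)\times
SL(4)$ has dimension at least $12$, the dimension of the flag variety.

In the Appendix we find all forms with these two properties. By
Facts~\ref{fact:standard} and~\ref{fact:exceptional} there are three
possibilities.
\begin{itemize}
\item $T_2=\Lambda^2Y$ for a linear map $Y:O\to F$. In the algebra of
excitations this says $T_2=\frac12Y^2$. For $Z=\pm iY$ the spherical state
$\Phi+Z\Phi$ has the same $T_2$, by (\ref{single}). By (\ref{cayleyF}) it has
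the same $T_3$ up to a sign, and we fix this sign by the choice of $Z$.
Fact~\ref{fact:rigid}(b) shows that $\psi$ is equivalent to a single
excitation.

\item $T_2$ is a tensor of rank three in $\Lambda^2S\otimes N$, where $S\subset
O^*$ has dimension three and
\begin{equation}\label{net}
N=\mathrm{Span}\{f_1\wedge f_2,\ f_1\wedge f_3,\ f_2\wedge f_3+f_1\wedge f_4\}
\end{equation}
with independent $f_i\in F$. By (\ref{cayleyF}), $T_3$ also involves only $S$
and the $f_i$. Consider the minor in which the annihilator of $S$ in $O$ is
full and a complement to the span of the $f_i$ in $F$ is empty. As a point of
$X$, it has the same $T_2$ and $T_3$ as $\psi$. By Fact~\ref{fact:rigid}(b) it
equals $\psi$.

So $\psi$ consists of a core and a state of three fermions in seven orbitals.
All such states form one class. Indeed, $GL(3)\times GL(4)$ is transitive on
the possible $T_2$, the term $T_3$ is determined by $T_2$ up to a sign, and
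$-1\in GL(4)$ changes this sign.

\item The same holds with $O$ and $F^*$ exchanged. Then $\psi$ is particle-hole
dual to a state of the previous kind.
\end{itemize}

It remains to identify the class in the second item. We apply the analysis
above to the spherical state $\Theta$. By Fact~\ref{fact:theta} it falls
neither under Case 1 nor under the first item, and the third item requires
$k\ge4$. So this class is the class of $\Theta$. We arrive at

\begin{theo}\label{theo:ferm}
For any number of fermions and orbitals, a class is determined by spectra if
and only if it contains a state $e_1\wedge\cdots\wedge e_c\wedge\chi$ with
$c\ge0$, where $\chi$ is built from orbitals independent of $e_1,\dots,e_c$ and
is one of the following:
\begin{enumerate}
\item a nonzero power $\omega^j$, $j\ge0$, of a two-particle state;
\item a single excitation $W_r^F$, $r\ge3$, given by (\ref{WF});
\item one of the two states $\Theta$ and $\Theta^*$ given by (\ref{theta}).
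\end{enumerate}
\end{theo}

\section{Summary and outlook}

Theorems~\ref{theo:dist}, \ref{theo:bos} and~\ref{theo:ferm} list all types of
entanglement in which, as for two particles, the local spectra are a complete
set of invariants. By (\ref{hidden}) these are exactly the classes in which the
symplectic degeneracy of a generic local unitary orbit takes its largest
possible value, the codimension of the orbit in the class. In every other class
the spectra miss at least two real parameters.

The proofs also show that the obstruction is always found in a small subsystem.
In deriving the lists we needed sphericity only of minors with at most four
qubits, with two bosonic modes, or with three or four fermions in twice as many
orbitals. Every state outside the lists therefore has a nonspherical minor of
this size.

Our results concern whole classes. A nonspherical class may contain special
states which are determined by their spectra, as happens on the boundary of the
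polytope for three qubits \cite{swk}, and we have not classified those. Nor
have we treated mixed states, or systems with several species of identical
particles.

\section{Appendix}

\subsection{Linear spaces of two-forms}

We use two elementary properties of Grassmannians. First, a rational map which
is constant on generic lines of a Grassmannian is constant, because the lines
through a point span the tangent space. Second, a linear space of decomposable
two-vectors either has a common factor or equals $\Lambda^2S$ with $\dim S=3$.
Note also that every line in the Grassmannian of two-dimensional subspaces of
$O$ lies in a plane $\PP(\Lambda^2O')$ with $\dim O'=3$.

\begin{fact}\label{fact:two}
Two linearly independent two-forms remain independent on a generic
three-dimensional subspace.
\end{fact}
\begin{pf}
Otherwise their ratio is a rational function on the Grassmannian which is
constant on generic lines, and hence constant.
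\end{pf}

A \textit{net} is a three-dimensional subspace $N\subset\Lambda^2F$. We call it
\textit{standard} if $N=\Lambda^2S$ with $\dim S=3$, and \textit{exceptional}
if it has the form (\ref{net}).

\begin{fact}\label{fact:net}
Suppose that the determinant of the pairing between a net $N$ and
$\Lambda^2F'$, as a function of a three-dimensional $F'\subset F^*$ with a
basis, is the square of a nonzero element of $\Lambda^3F$. Then $N$ is standard
or exceptional.
\end{fact}
\begin{pf}
The case $\dim F=3$ is trivial. Let $\dim F=4$, and write $F'$ as the
annihilator of $v\in F$. The determinant vanishes exactly when some nonzero
$b\in N$ is divisible by $v$. By assumption these $v$ lie in a hyperplane. If
the quadratic form $b\wedge b$ had rank at least two on $N$, there would be
decomposable $b,b'\in N$ with $b\wedge b'\ne0$, and their factors would span
$F$. So this form has rank at most one.

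For any $\dim F\ge4$ we apply this to generic four-dimensional subspaces of
$F^*$. It follows that $\langle\pi,b\wedge b\rangle$ has rank at most one on
$N$ for generic, and hence all, decomposable $\pi\in\Lambda^4F^*$. In a pencil
of quadratic forms of rank at most one, all members are proportional. So up to
scale this form is constant on the lines of the Grassmannian, and therefore
constant. Thus
\[
b\wedge b'=\ell(b)\ell(b')\,\Omega,\qquad b,b'\in N,
\]
for a nonzero linear form $\ell$ on $N$ and some $\Omega\in\Lambda^4F$.

If $\Omega=0$, all elements of $N$ are decomposable. They have no common
factor, since otherwise all the determinants would vanish. So $N$ is standard.

If $\Omega\ne0$, the kernel of $\ell$ is spanned by some $f_1\wedge f_2$ and
$f_1\wedge f_3$. A third basis element $b$ has zero product with both, so
$b=c\,f_2\wedge f_3+f_1\wedge f_4$ for some $f_4$. Since $b\wedge b\ne0$, we
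have $c\ne0$ and the $f_i$ are independent. So $N$ is exceptional.
\end{pf}

\subsection{Double excitations}

Let $T$ be a bilinear form on $\Lambda^2O\times\Lambda^2F^*$ satisfying
(\ref{cayleyF}) with some $T_3\ne0$. We view it as a map
$\Lambda^2O\to\Lambda^2F$, with transpose $T^t$. Fact~\ref{fact:net} applies to
the nets
\[
T(\Lambda^2O')\subset\Lambda^2F,\qquad T^t(\Lambda^2F')\subset\Lambda^2O^*
\]
for generic three-dimensional $O'$ and $F'$. Being exceptional is an open
condition on these nets, so each of the two families has a generic type.

\begin{fact}\label{fact:standard}
If both generic nets are standard, then $T=\Lambda^2Y$ for a linear map $Y:O\to
F$.
\end{fact}
\begin{pf}
Every isomorphism between the second exterior powers of two three-dimensional
spaces is induced by an isomorphism of the spaces. So for generic $O'$ we have
$T|_{\Lambda^2O'}=\Lambda^2Y_{O'}$ with an injective map $Y_{O'}:O'\to F$. If
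$T$ has rank three, the images of $T$ and $T^t$ are standard nets, and the same
remark proves the claim. Assume that the rank is larger.

By continuity all $T(o\wedge o')$ are decomposable. For generic $o$, the space
$T(o\wedge O)$ consists of decomposable two-vectors and has dimension at least
two. Suppose that it equals $\Lambda^2S$ with $\dim S=3$. For generic $O'\ni o$
the factors of the elements of $T(o\wedge O')$ span $Y_{O'}(O')$, so this space
is $S$. Then the whole image of $T$ lies in $\Lambda^2S$, which we have
excluded.

Hence $T(o\wedge O)$ has a unique common factor $y(o)\in\PP(F)$, and
$y(o)=[Y_{O'}o]$ for generic $O'\ni o$. The rational map $y$ is linear on a
generic plane of $\PP(O)$. It therefore has degree one, that is, $y(o)=[Yo]$
for a linear map $Y$. On a generic $O'$ the maps $Y$ and $Y_{O'}$ are
proportional. So the ratio of $T(o\wedge o')$ to $Yo\wedge Yo'$ is constant on
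generic lines of the Grassmannian. It is thus constant, and we absorb it into
$Y$.
\end{pf}

The remaining cases follow from the next fact, applied to $T$ or to $T^t$.

\begin{fact}\label{fact:exceptional}
Suppose that the generic net $T(\Lambda^2O')$ is exceptional. If $\dim O\ge4$,
suppose also that the line spanned by the restriction of $T$ to generic
four-dimensional subspaces of $O$ and $F^*$ has a stabilizer of dimension at
least $12$ in $SL(4)\times SL(4)$. Then $T$ has rank three, its image is an
exceptional net, and the image of $T^t$ is a standard net.
\end{fact}
\begin{pf}
For $\dim O=3$ there is nothing to prove. Let $\dim O=\dim F=4$. The wedge
product defines nondegenerate quadratic forms $q_O$ on $\Lambda^2O$ and $q_F$
on $\Lambda^2F$, and identifies $\mathfrak{sl}(4)$ with $\mathfrak{so}(6)$. Let
$\mathfrak h$ be the Lie algebra of the stabilizer. It consists of the pairs
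$(\xi,\eta)$ of skew maps for which $\eta T-T\xi$ is a multiple of $T$.

The quadratic form $p=q_F\circ T$ has rank one on a generic $\Lambda^2O'$. So
its divisor on the quadric $q_O=0$ meets a generic line in one double point. A
reduced divisor would meet a generic line transversally, by homogeneity of the
quadric. The divisor is therefore twice a hyperplane section, and
\[
p=\ell^2+\lambda q_O
\]
with a nonzero linear form $\ell$ and $\lambda\in\C$.

Suppose that $\lambda\ne0$. Then $p$ and $T$ have rank at least five. For
$(\xi,\eta)\in\mathfrak h$ the form $\xi.p=2\ell\,(\xi.\ell)$ is a multiple of
$p$ and has rank at most two, so $\xi.\ell=0$. Such $\xi$ form a space of
dimension $10$. If $\xi=0$, then $\eta$ acts as a scalar on the image of $T$.
This scalar is zero, since $\eta$ is skew and $q_F$ does not vanish there. So
$\eta$ is a skew map of rank at most one, hence zero. Thus $\dim\mathfrak
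h\le10$, a contradiction.

Therefore $\lambda=0$, and $q_F$ has rank one on the image $N$ of $T$. The
radical of $N$ lies in $N^\perp$, so $\dim N-1\le6-\dim N$. Hence $T$ has rank
three and $N$ is an exceptional net. The image $M$ of $T^t$ is a net too, and
by Fact~\ref{fact:net} it is standard or exceptional.

Suppose that $M$ is exceptional. The algebra $\mathfrak h$ preserves the
two-dimensional radicals of $M$ and $N$. Since $T$ identifies $M^*$ with $N$,
the map $\eta|_N$ preserves both a line and a plane. Modulo scalars such maps
form a space of dimension at most five. If $\eta|_N$ is a scalar, then so is
$\xi|_M$, and both vanish because neither net is isotropic. The skew maps of a
six-dimensional space which vanish on a given three-dimensional subspace form a
space of dimension three. Thus $\dim\mathfrak h\le5+3+3=11$, again a
contradiction. So $M$ is standard.

Now let $O$ and $F$ have any dimensions not smaller than four. By what we have
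just shown and by continuity, $T^t(\Lambda^2F'')$ consists of decomposable
forms for every four-dimensional $F''\subset F^*$. Indeed, a two-form is
decomposable if its restrictions to four-dimensional subspaces are. Any two
decomposable $\beta,\beta'\in\Lambda^2F^*$ lie in a common $\Lambda^2F''$, so
$T^t\beta\wedge T^t\beta'=0$. Such elements span $\Lambda^2F^*$, and hence the
whole image of $T^t$ consists of decomposable forms.

These forms have no common factor, since the determinants in (\ref{cayleyF}) do
not all vanish. So the image of $T^t$ is a standard net. Then $T$ has rank
three, and its image is the generic net $T(\Lambda^2O')$, which is exceptional.
\end{pf}

\end{document}
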